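\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\latt}[1]{\langle #1\rangle}

\begin{document}

\title{Reflective modular forms on lattices of squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang determined the lattices of prime level which carry a reflective modular form. We extend this classification to all lattices of signature $(n,2)$ and squarefree level which contain an isotropic plane, a condition that is automatic for $n>4$ and for prime level. Nothing is assumed about the weight or the multiplicities of the zeros. Up to partial duality there are exactly $169$ such reflective lattices, and $111$ of them have composite level.
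\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be an even lattice of signature $(n,2)$, $n\geq 3$, with quadratic form $Q(x)=(x,x)/2$ and dual $M^\vee$. We fix a component $\mathcal D(M)$ of
$$
\{[Z]\in\mathbb P(M\otimes\CC):(Z,Z)=0,\ (Z,\bar Z)<0\}
$$
and write $\Orth^+(M)$ for its stabilizer in $\Orth(M)$. A \textit{modular form} of weight $k$ is a holomorphic function on the cone over $\mathcal D(M)$, homogeneous of degree $-k$, which transforms by a character under a finite index subgroup of $\Orth^+(M)$. A non-constant modular form is \textit{reflective} if it vanishes only on mirrors of reflections in $\Orth^+(M)$. If such a form exists, $M$ is called \textit{reflective}.

These forms were introduced by Borcherds \cite{Bor98} and Gritsenko--Nikulin \cite{GN98}, and many examples of small level appear in \cite{Bor00}. Those of singular weight were classified, under various hypotheses, in \cite{Sch06,Sch17,Dit19,DSW23}. For arbitrary weight there are finiteness theorems \cite{Ma18,Wan23,LW26}, and Wang \cite{Wan22} proved that up to duality exactly $55$ lattices of prime level are reflective. For squarefree level $N$, Dittmann \cite{Dit19} bounded $n$ and $N$ when $M$ splits $U\oplus U(N)$, where $U$ is the even unimodular hyperbolic plane. He remarked that a complete list seemed out of reach without a computer. We obtain the list of lattices here, without that splitting hypothesis.

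Let $M$ have squarefree level $N$. The $p$-part $D_p$ of $D(M)=M^\vee/M$ is a quadratic space over $\mathbb F_p$, with symbol $p^{\epsilon_pn_p}$. The \textit{partial dual} $(M^\vee\cap p^{-1}M)(p)$ has squarefree level and the same orthogonal group, and $n_p$ is replaced by $n+2-n_p$. We may therefore assume $n_p\leq 1+n/2$ for all $p$. If $M$ contains an isotropic plane, its maximal even overlattices have the form $2U\oplus L$, where $L$ is a maximal positive definite lattice, unique up to genus. Thus
\begin{equation}\label{eq:pair}
D(M)\cong D(L)\oplus\bigoplus_{p\in\Sigma}D(U(p))^{j_p},\qquad j_p\geq1,
\end{equation}
for a finite set of primes $\Sigma$. We call $(L,\Sigma)$ the \textit{pair} of $M$.

We need names for some lattices. For $4\mid a+b$, let $[a,b]$ be spanned by orthogonal vectors $\alpha,\beta$ with $Q(\alpha)=a$, $Q(\beta)=b$, and by $(\alpha+\beta)/2$. Let $[a_1,a_2,a_3,a_4]$ be spanned by orthogonal vectors $\alpha_i$ with $Q(\alpha_i)=a_i$, and by
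\begin{itemize}
\item $(\alpha_1+\alpha_2+\alpha_3+\alpha_4)/2$, if all $a_i$ are odd;
\item $(\alpha_3+\alpha_4)/2$ and $(\alpha_1+\alpha_2+\alpha_3)/2$, if exactly $a_3$ and $a_4$ are even.
\end{itemize}
Let $T_4$, $T_6$, $T_8$ be the maximal even overlattices of $A_2\oplus A_2(5)$, $A_5\oplus A_1(5)$, $E_7\oplus A_1(5)$.

\begin{theorem}\label{th:main}
Let $M$ be an even lattice of signature $(n,2)$, $n\geq3$, and squarefree level, with $n_p\leq1+n/2$ for all $p$. If $n=4$, assume that $M$ contains an isotropic plane. Then $M$ is reflective if and only if its pair $(L,\Sigma)$ occurs below, meaning that the genus of $L$ is listed and $\Sigma$ is contained in one of the sets next to it.
$$
\begin{array}{c|l|l|c}
n&L&\text{maximal sets }\Sigma&\text{number of }M\\ \hline
4&A_2,\ A_2(2)&\{2,3\},\{2,5\},\{3,5\},\{7\}&49\\
&A_2(5),\ A_2(10)&\{2,5\},\{3,5\}\\
&[1,7]&\{2,7\},\{3\}\\
&[3,21]&\{3\},\{7\}\\
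&[1,11],\ [2,22]&\{2\},\{11\}\\
&[1,15],\ [3,5]&\{2,3,5\}\\
&[1,23]&\{23\}\\
&[10,14]&\emptyset\\ \hline
6&D_4&\{2,3\},\{5\}&45\\
&2A_2&\{2,3\}\\
&T_4&\{2,5\},\{3,5\}\\
&2[1,7]&\{2,7\}\\
&2[1,11]&\{11\}\\
&A_4,\ [1,1,1,5]&\{2,5\}\\
&A_2(2)\oplus[1,15],\ [1,1,1,21],\ [1,7]\oplus[1,15]&\emptyset\\ \hline
8&E_6,\ D_4\oplus A_2&\{2,3\}&21\\
&A_6&\{7\}\\
&A_4\oplus A_2,\ T_6,\ D_4\oplus A_2(5)&\emptyset\\ \hline
10&E_8&\{2,3\},\{5\}&23\\
&D_4\oplus2A_2&\{3\}\\
&T_8&\emptyset\\ \hline
12&E_8\oplus A_2,\ E_6\oplus D_4&\{2\},\{3\}&13\\ \hline
14&E_8\oplus D_4&\{2\}&8\\
&E_8\oplus2A_2&\{3\}\\ \hline
16&E_8\oplus D_4\oplus A_2&\emptyset&1\\
18&2E_8&\{2\}&6\\
20&2E_8\oplus A_2&\emptyset&1\\
22&2E_8\oplus D_4&\emptyset&1\\
26&3E_8&\emptyset&1
\end{array}
$$
This gives $169$ lattices: $3$ unimodular, $55$ of prime level and $111$ of composite level.
\end{theorem}

Squarefree level forces $n$ to be even, and an isotropic plane always exists if $n\geq6$ or if the level is prime. The only lattices of squarefree level not covered are therefore those of signature $(4,2)$ and Witt index one. We have not been able to classify these; see Remark \ref{rem:open}.

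The proof builds on Wang's root system method \cite{Wan22,Wan23} and uses his list for prime level. We combine it with two further tools. First, the multiplicities of a reflective form obey simple rules under passage to overlattices and partial duals. Second, the Weyl vector of the form has a prescribed product with every simple root of $U\oplus L$, a point of view due to Gritsenko and Nikulin. A few steps of Vinberg's algorithm \cite{Vin72} then give linear relations which the root system of $L$ does not detect.

Section \ref{Sec:lemmas} contains the rules for multiplicities and \S\ref{Sec:Weyl} the relations coming from the Weyl vector. The modular forms are constructed in \S\ref{Sec:construction}, and all other lattices are excluded in \S\ref{Sec:proof}. Two consequences follow in \S\ref{Sec:applications}.

\section{Notations and basic lemmas}\label{Sec:lemmas}
Put $\kappa=1+n/2$. The reflections of a lattice $M$ of squarefree level $N$ are those in the vectors $r\in M^\vee$ with $Q(r)=1/d$ and $dr\in M$, where $d\mid N$ \cite[\S2]{Sch06}. We call $r$ a \textit{root of type $d$}. Let $\cR$ be the set of $d$ for which $D=D(M)$ has an element $\gamma$ of order $d$ with $Q(\gamma)\equiv1/d$.

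Let $\cA(M)\subset\RR^{\cR}$ be the space of vectors $c=(c_d)$ such that
$$
\sum_{d\in\cR}c_d\sum_{d\gamma=0,\ Q(\gamma)\equiv1/d}q^{-1/d}\mathbf e_\gamma
$$
is the principal part of an $\Orth(D)$-invariant weakly holomorphic form $F$ of weight $2-\kappa$ for the Weil representation. This space is defined over $\QQ$ \cite{McG03}. By the obstruction principle \cite{Bor99},
\begin{equation}\label{eq:dim}
\dim\cA(M)\geq|\cR|-s,
\end{equation}
where $s$ is the dimension of the space of $\Orth(D)$-invariant cusp forms of weight $\kappa$ for the dual representation. We call $c$ \textit{positive} if $c\neq0$ and all $c_d\geq0$. We always write
$$x_d=c_d/d.$$

\begin{lemma}\label{Lem:criterion}
Let $M=U\oplus U(t)\oplus L'$ have squarefree level. A rational vector $c$ lies in $\cA(M)$ if and only if a nonzero multiple of $\sum_dc_d\sum_{\pm r\text{ of type }d}r^\perp$ is the divisor of a meromorphic modular form. A lattice $M$ as in Theorem \ref{th:main} is reflective if and only if $\cA(M)$ contains a positive vector.
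\end{lemma}

\begin{proof}
The Borcherds product of $F$ has the stated divisor \cite[Theorem 13.3]{Bor98}. Conversely, every meromorphic form for the discriminant kernel of $M$ whose divisor is a combination of special divisors is a Borcherds product \cite[Theorem 1.2]{Bru14}. Since $M$ splits $U$, the divisor determines the principal part of the input, which we may average over $\Orth(D)$.

A lattice as in Theorem \ref{th:main} splits $U$, and the complement is isotropic, so it splits some $U(t)$. Roots of the same type are locally equivalent. The orthogonal complement of a root has rank $n+1$ and a discriminant group with at most $n-1$ generators. By \cite[Theorem 1.14.2]{Nik80}, the roots of each type therefore form one $\Orth(M)$-orbit. The product of the $\Orth(M)$-translates of a reflective form, with complex conjugation outside $\Orth^+(M)$, has a divisor of the above shape.
\end{proof}

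For $M$ as in \eqref{eq:pair} we \textit{normalize} $c$ by multiplying $c_d$ by $\prod_{p\mid d}p^{\lfloor(n_p-1)/2\rfloor}$. This changes nothing if all $n_p\leq2$. Let $L^{(p)}$ denote a maximal even overlattice of $L(p)$. Part (4) below extends \cite[Lemma 4.5]{Dit19}.

\begin{lemma}\label{Lem:rules}
The space of normalized vectors depends only on the pair. Denote it by $\cA(L,\Sigma)$, and let $c\in\cA(L,\Sigma)$.
\begin{enumerate}
\item \textup{(Restriction.)} For $\Sigma'\subset\Sigma$, deleting the types that no longer occur gives a vector of $\cA(L,\Sigma')$.
\item \textup{(Duality.)} Let $p\in\Sigma$, and let $\nu\in\{1,2\}$ have the parity of $n_p$. Then
$$x'_d=x_{pd},\qquad x'_{pd}=p^{\kappa-2-\nu}x_d\qquad(p\nmid d)$$
defines a vector $c'\in\cA(L^{(p)},\Sigma)$.
\item \textup{(Signs.)} Suppose that $(L',\Sigma)$ arises from $(L,\Sigma)$ by changing $\epsilon_p$ for some primes $p\in\Sigma$. Changing the sign of $c_d$ once for each such $p\mid d$ gives a vector of $\cA(L',\Sigma)$.
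\item If $c\neq0$, then $(n-2)\prod_{p\in\Sigma}\frac{p+1}2\leq24$. Equality implies that $\Sigma$ contains all primes dividing $\det L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\Sigma$. The $\Orth(D_p)$-invariants of $\CC[D_p]$ have the basis consisting of $\mathbf e_0$ and the $T$-eigenvectors $\mathbf v_a=\sum_{Q(\gamma)\equiv a/p}\mathbf e_\gamma$, $a\in\mathbb F_p$. The group $\Gamma_0(p)$ acts on $\mathbf e_0$ by a character depending only on $\nu$. Moreover $S\mathbf e_0=\xi|D_p|^{-1/2}\sum_a\mathbf v_a$, where the root of unity $\xi$ changes sign with $\epsilon_p$. So the invariants form the representation induced from that character. The isomorphism fixing $\mathbf e_0$ gives (3).

If $D=D'\oplus D(U(p))$, summation along an isotropic line of $D(U(p))$ is an intertwiner. It sends $\mathbf e_0$ to $\mathbf e_0$ and $\mathbf v_a$ to $p\mathbf v_a$, and it is an isomorphism on invariants if $D'_p$ is isotropic. This proves the first assertion and (1).

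For (2), put $N_1=\prod_{p\in\Sigma}p$. Lemma \ref{Lem:criterion} applies to $U\oplus U(N_1)\oplus L$ and to its partial dual at $p$. They have the same mirrors, with the types $d$ and $pd$ interchanged. Normalizing gives the formula up to a positive factor.

For (4), Frobenius reciprocity shows that $F$ is induced from a nonzero form $\varphi$ on $\Gamma_0(N_1)$ with values in the invariants $V$ of $\bigotimes_{p\notin\Sigma}\CC[D_p]$. The expansion of $\varphi$ at the cusp of width $t$ is made up of the coefficients of $F$ along the basis vectors having a factor $\mathbf v_a$ exactly at the primes $p\mid t$. A pole of type $d$ contributes only to $t=\gcd(d,N_1)$, so this expansion is $O(q^{-1/t})$. The valence formula for a component of $\varphi$ gives $(\kappa-2)\prod(p+1)\leq12\cdot2^{|\Sigma|}$. In case of equality, every nonzero combination of components has exact order $-1$ at $\infty$, so the components span a line. But $V$ is a tensor product of Steinberg and even Weil representations. It is irreducible, and has dimension $>1$ unless $N=N_1$.
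\end{proof}

We call a pair \textit{reflective} if it has a positive vector, and we abbreviate $(L,\emptyset)$ to $L$.

\begin{lemma}\label{Lem:summand}
If $M=M_1\oplus L_2$ with $L_2$ positive definite, then every $c\in\cA(M)$ restricts to a vector of $\cA(M_1)$.
\end{lemma}

\begin{proof}
Contract $F$ with the theta series of $L_2$. If $\ell\in L_2^\vee$ and $d\ell\in L_2$, then $Q(\ell)\in\frac1d\ZZ$. Hence $Q(\ell)-1/d<0$ only for $\ell=0$.
\end{proof}

\section{The Weyl vector approach}\label{Sec:Weyl}
In this section $M=2U\oplus L$ has squarefree level, $L$ need not be maximal, and $c\in\cA(M)$ is not normalized. For a root $r$ of type $d$ put $c_r=c_d$. Write vectors of $K=U\oplus L$ as $(v;h,t)$, with $Q=Q(v)-ht$. We call $h$ the \textit{height} and $v/h$ the \textit{centre}.

The roots of height $0$ generate the affine Weyl group of $L$. Let $\cP$ be the Weyl chamber of $K$ which is adjacent to $e=(0;0,1)$ and lies over the fundamental alcove. Its simple roots $s$ satisfy $(s,\cP)\leq0$.

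\begin{proposition}\label{Prop:Weyl}
There is a number $C=C(L)$, linear in $c$, with the following properties. All sums run over roots of $L$.
\begin{enumerate}
\item We have $\sum_rc_r(r,z)^2=2C(z,z)$. Hence the roots span $L\otimes\RR$ if $C\neq0$. Every irreducible component satisfies $C=\sum_dh_dx_d$, where $h_d$ is the Coxeter number of its subsystem of roots of type $d$.
\item The number $2k=24(C+c_1)-\sum_rc_r$ depends only on $c$ and the genus of $L$.
\item Put $\rho_0=\frac12\sum_{r>0}c_rr$ and $\rho=(\rho_0;C,C+c_1)$. Then $-(\rho,s)=x_d$ for each simple root $s$ of type $d$. In particular $\rho$ determines $c$.
\item If $c$ is positive and $C>0$, then $z_0=\rho_0/C$ satisfies
\begin{equation}\label{eq:W}
Q(z_0)\leq1+c_1/C.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By linearity we may assume $c$ integral. Then $k$ and $\rho$ are the weight and the Weyl vector of the Borcherds product, and \eqref{eq:W} says $Q(\rho)\leq0$. For these facts and for (1) see \cite[Proposition 2.6, Theorem 4.2]{Gri18} and \cite[Theorem 2.2]{Wan23}. Crossing the wall $s^\perp$ adds $c_ds$ to the Weyl vector \cite[\S\S6, 10]{Bor98}. As $F$ is invariant, the new Weyl vector is also $\sigma_s\rho=\rho-d(\rho,s)s$. This gives (3), since every type in $\cR$ occurs among the roots of $K$.
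\end{proof}

We name a component by the vectors $dr\in L$, and write $X(a)$ if the shortest of them have $Q=a$. For $G_2$, $F_4$, $B_l$, $C_l$ the pairs of numbers $h_d$ are $(3,3)$, $(6,6)$, $(2l-2,2)$, $(2,2l-2)$, with the smaller type first; this fixes our convention for $B_l$ and $C_l$.

A simply laced component $X(a)$ of rank $l$ and Coxeter number $h$ contributes $al(h+1)/24h$ to $Q(z_0)$. This is $a/16$ for $A_1(a)$ and $a/9$ for $A_2(a)$. Any other component contributes at least as much as its subsystem of type $a$ would.

By a \textit{cusp} we mean an isotropic vector $r\in K$ of positive height with $(r,K)=\ZZ$. Then $L'=r^\perp/\ZZ r$ lies in the genus of $L$. Given a cusp or a root of positive height, move its centre into the closed alcove by the affine Weyl group. We call it \textit{visible} if it then lies in $\overline\cP$, respectively is simple. Define
$$g(z)=C+c_1+CQ(z)-(\rho_0,z)$$
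on the closed alcove, and extend $g$ invariantly. For a visible root of type $d$, respectively a visible cusp, of height $h$ and centre $z$, Proposition \ref{Prop:Weyl} gives
\begin{equation}\label{eq:visible}
x_d=hg(z)-\frac C{dh},\qquad\text{respectively}\qquad C(L')=hg(z).
\end{equation}

Let $c$ be positive. If $C=0$, then $g=c_1>0$ is constant. If $C>0$, the minimum of $g$ is $T=g(z_0)\geq0$. If moreover $T>0$, we have the \textit{covering property}: the balls $Q(z-v/h)\leq1/dh^2$ of the visible roots $(v;h,t)$ have dense union. Otherwise $\overline\cP$ would contain primitive isotropic vectors of unbounded height, hence of unbounded product with $\rho$. But these vectors form finitely many orbits under the stabilizer of $\cP$, which fixes $\rho$.

\begin{lemma}\label{Lem:test}
Let $v\in L$. The vector $r$ below is visible unless the indicated set contains a vector on which $Q$ takes one of the indicated values.
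$$
\begin{array}{c|l|l|l|l}
&\text{hypothesis}&r&\text{set}&\text{values}\\ \hline
\mathrm{(a)}&N\text{ odd}&(v;2,t)\text{ of type }1&v+2L&1,3\\
\mathrm{(b)}&N\text{ odd},\ v\notin2L&\text{cusp }(v;2,t)&v+2L&2\\
\mathrm{(c)}&N\text{ odd}&(v;4,t)\text{ of type }1&v+2L&1,3,5,9,13,21\\
\mathrm{(d)}&Q(L)\subset2\ZZ&(v/2;1,t)\text{ of type }2&v+2L&2\\
\mathrm{(e)}&Q(L)\subset2\ZZ&(v/2;2,t)\text{ of type }2&v+2L&2,6,10\\
\mathrm{(f)}&Q(L)\subset2\ZZ,\ Q(v)\equiv6\ (8)&\text{cusp }(2v;8,t)&L&2,4,\dots,14,30\\
\mathrm{(g)}&&(v;3,t)\text{ of type }1&v+3L&1,4,7,10\\
\mathrm{(h)}&&(v/3;1,t)\text{ of type }3&v+3L&3
\end{array}
$$
The value $21$ in \textup{(c)} is needed only if there is a visible root of type $3$ and height $1$. The value $10$ in \textup{(g)} is needed only for even $N$.
\end{lemma}

\begin{proof}
Let $r=(w;h,t)$ be a non-simple root of type $d$ with centre in the closed alcove. Then $r$ has non-positive product with the positive roots of height $0$. So there is a simple root $s=(\ell;h',t')$, of type $d'$ and with $h'>0$, such that $(r,s)>0$ and $\sigma_sr$ is positive. Thus $h\geq d'(r,s)h'$.

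Since $(r,s)\in\gcd(d,d')^{-1}\ZZ$, we get $d'h'^2\leq dh^2$. Equality would make $r-s$ a positive root of height $0$ having positive product with $r$. Hence $d'h'^2<dh^2$, and $u=h'w-h\ell$ satisfies
\begin{equation}\label{eq:u}
0\leq Q(u)=h'^2/d+h^2/d'-hh'(r,s).
\end{equation}
For a cusp that is not visible, \eqref{eq:u} holds with $1/d=0$ and a positive integer $(r,s)$. In (b) and (f), the congruence class of $Q(v)$ excludes $u=0$.

The table lists the finitely many solutions, with $u$ rescaled to lie in the indicated set. For example, in (c) the possibilities are
$$(d',h')=(1,1),\ (1,2),\ (1,3),\ (3,1),\ (3,2),\ (5,1).$$
The vector $d'u/\gcd(h',2)\in v+2L$ then has $Q$ in $\{1,5,9,13\}$, $\{1,3\}$, $\{1,13\}$, $\{21\}$, $\{3\}$, $\{5\}$ respectively.
\end{proof}

We now specialize to binary lattices. For $L=[a,b]$ with root system $A_1(a)\oplus A_1(b)$,
\begin{equation}\label{eq:ab}
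C=2x_a=2x_b,\qquad g(\alpha/2)=C+c_1,\qquad T=g\Big(\frac{\alpha+\beta}4\Big)=C+c_1-\frac{a+b}{16}C.
\end{equation}
For $L=A_2(m)$ put $x=x_m$ and $y=x_{3m}$. The alcove has vertices $0$, $\alpha/2$, $\omega/3$, where $Q(\alpha)=m$ and $Q(\omega)=(\alpha,\omega)=3m$. We have $C=3(x+y)$ and $\rho_0=x\alpha+y\omega$, and
\begin{equation}\label{eq:G2}
\begin{array}{c|cccc}
z&\alpha/2&\omega/3&\alpha/4&\omega/4\\ \hline
C+c_1-g(z)&m(x+3y)/4&my&m(5x+9y)/16&m(3x+15y)/16
\end{array}
\end{equation}
Lemma \ref{Lem:test} and \eqref{eq:visible} yield the following relations.
\begin{equation}\label{eq:rel}
\begin{array}{l|l|l}
L&\text{relations}&\text{from}\\ \hline
{[3,21]}&x_3=x_{21}=x_1/2&\mathrm{(b)}\\
{[2,22]}&x_2=x_{22}=x_1/3&\mathrm{(d)}\\
{[10,14]}&x_{10}=x_{14}=0,\quad x_2=x_1&\mathrm{(d)}\\
A_2(5)&x_1=3y-2x&\mathrm{(a)}\\
A_2(7)&x_1=6y-x,\quad x_3=x+y&\mathrm{(a),(h)}\\
A_2(10)&x_2=x_1-x-6y,\quad x_3=x_1+2x-8y&\mathrm{(d),(h)}\\
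A_2(13)&x_1=2x+15y,\quad x_3=4(x+y)&\mathrm{(a),(h)}\\
A_2(14)&x_1=12y-2x,\quad x_2=3y-4x&\text{cusp }(\omega;3,14),\ \mathrm{(d)}
\end{array}
\end{equation}
The genera of $[3,21]$ and $A_2(m)$ have one class. The last cusp is visible by \eqref{eq:u}: we would have $Q(u)\in\{0,3/2,3,6\}$, the nonzero values are not divisible by $7$, and no root of type $1$ or $2$ has centre $\omega/3$.

For $A_2(5)$ with $c$ positive and $C>0$, put $\tau=y/(x+y)$. Then
\begin{equation}\label{eq:A25}
c_1/C=(5\tau-2)/3,\qquad Q(z_0)=\tfrac59(1+\tau+\tau^2)\geq\tfrac{13}{15}.
\end{equation}

\section{The construction of reflective modular forms}\label{Sec:construction}
\begin{theorem}\label{th:construction}
All pairs in Theorem \ref{th:main} are reflective.
\end{theorem}

For level one and prime level this is in \cite{Wan22}. Below we give vectors with $c_1>0$ and all $c_d\geq0$. Their restrictions are again positive. Every other pair in the table is obtained from these by restriction followed by duality.

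\subsection{Forms derived from known ones}
Scheithauer \cite{Sch06} constructed reflective forms with all multiplicities equal to $1$ on $U\oplus U(N)\oplus\Lambda_N$, where
$$
\Lambda_6=2A_2\oplus2A_2(2),\quad\Lambda_{14}=[1,7]\oplus[2,14],\quad\Lambda_{15}=A_2\oplus A_2(5).
$$
Removing summands by Lemma \ref{Lem:summand} gives the following pairs:
\begin{itemize}
\item $\Sigma=\{2,3\}$ and $L=E_8$, $E_6$, $D_4\oplus A_2$, $D_4$, $2A_2$, $A_2$, $A_2(2)$;
\item $\Sigma=\{2,7\}$ and $L=2[1,7]$, $[1,7]$;
\item $\Sigma=\{3,5\}$ and $L=T_4$, $A_2$, $A_2(5)$.
\end{itemize}
The eta quotients of levels $10$ and $30$ with a pole at $\infty$ in \cite[Table 1]{Dit19} lift to reflective forms with $c_1=1$. They give $A_4$ and $[1,1,1,5]$ with $\Sigma=\{2,5\}$, and $[1,15]$ and $[3,5]$ with $\Sigma=\{2,3,5\}$.

If $F$ has odd level, its tensor product with the theta series of $D_4$ has only one new kind of pole, namely $q^{-1/2}$. If $F$ has level $2$, tensoring with the theta series of $E_6$ adds only $q^{-1/3}$. We apply this to the forms of \cite{Wan22} for $(E_8,\{5\})$, $(E_8\oplus2A_2,\{3\})$, $2E_8\oplus A_2$ and $(2E_8,\{2\})$. We obtain
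$$(D_4,\{5\}),\qquad(D_4\oplus2A_2,\{3\}),\qquad E_8\oplus D_4\oplus A_2,\qquad(E_8\oplus A_2,\{2\}).$$

\subsection{The obstruction principle}
The values of $s$ below come from the dimension formula \cite[p.~228]{Bor99}, applied to the $\Orth(D)$-invariants of $\CC[D]$.
$$
\begin{array}{l|c|c|l}
\text{pair}&|\cR|&s&\text{relations}\\ \hline
([3,21],\{3\})&3&2&\eqref{eq:rel}\\
([3,21],\{7\})&4&3&\eqref{eq:rel},\ x_7=x_1\\
([2,22],\{2\})&3&2&\eqref{eq:rel}\\
([2,22],\{11\})&4&3&\eqref{eq:rel},\ x_{11}=x_1\\
(T_4,\{2,5\})&4&3&x_1=x_2=x_5=x_{10}\\
A_2(2)\oplus[1,15]&6&4&x_1=x_{15}=\frac32(x_2+x_6),\ x_2=x_{10}=x_3+x_6\\
A_4\oplus A_2&2&1&3x_3=2x_1\\
T_6&2&1&x_5=3x_1\\
(E_6\oplus D_4,\{3\})&4&3&x_2=x_1,\ x_3=x_6=9x_1\\ \hline
{[10,14]}&5&4&\eqref{eq:rel}\\
(A_2(10),\{3,5\})&8&6&x+y=0\\
(A_2(10),\{2,5\})&6&4&x_1=9y-x\\
(A_2,\{7\})&4&2&x_1=6y-x\\
(A_2(2),\{7\})&6&4&x_1=12y-2x
\end{array}
$$
The relations are necessary by Proposition \ref{Prop:Weyl}(1), \eqref{eq:rel} and Lemma \ref{Lem:rules}(1),(2). Besides $L$ itself we use the following models:
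\begin{itemize}
\item $[1,5,2,10]$, with four components $A_1$, for $(T_4,\{2\})$;
\item $[3,3,2,10]$, with root system $B_2(3)\oplus A_1(2)\oplus A_1(10)$, for $A_2(2)\oplus[1,15]$;
\item $E_8\oplus A_2(2)$ for $E_6\oplus D_4$;
\item $A_2(7)$ and $A_2(14)$ for the last two rows.
\end{itemize}

In the first nine rows there are $s$ independent relations. By \eqref{eq:dim} they define $\cA$, and they have positive solutions.

For $[10,14]$ there is a nonzero $c$, and its Weyl vector is $c_1e$. Take $c_1=1$. Then each $x_d$ is the height of a simple root, so $c$ is positive.

In the last four rows $c$ is determined by $(x_1,x,y)$, by Proposition \ref{Prop:Weyl}(3); for $\Sigma=\{3,5\}$ we apply it also to the dual at $3$. Since $\dim\cA\geq2$, every solution of the displayed relation occurs. For $\Sigma=\{3,5\}$ take $x_1=1$ and $x=y=0$. The Weyl vectors of $c$ and of its dual are then both $e$.

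In the other three rows take $x=0$ and $y=1$. Then $z_0=\omega/3$, $C=3$ and $T\geq1$. The expression $hg(z)-C/dh$ is non-negative if $dh^2\geq3$. It is also non-negative if $h=1$ and $d=1$ or $2$, since then $Q(z-z_0)\geq m/3$, respectively $m/12$. Hence $c$ is positive.

\subsection{Three forms of weight 12}
The remaining forms are pull-backs of Borcherds' form on $\II_{26,2}$. The partitions used below are orbit partitions of subgroups of $M_{24}$, whose fixed lattices in the Leech lattice appear in \cite{HM16}.

\begin{lemma}\label{Lem:Golay}
Each of $[1,1,1,21]$, $[1,7]\oplus[1,15]$ and $D_4\oplus A_2(5)$ has a positive vector, unique up to scaling. Its support is $\{1,21\}$, $\{1,7,15\}$ and $\{1,5,6,10,15\}$ respectively. In the last case $x_5=x_{15}$.
\end{lemma}

\begin{proof}
The Niemeier lattice with root system $24A_1$ consists of the vectors $\frac12\sum y_i\alpha_i$ with $y\bmod2$ in the Golay code. Partition the coordinates into blocks of sizes
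$$(1,1,1,21),\qquad(1,7\mid1,15),\qquad(1,1,1,5\mid1,15),$$
where the blocks before a bar form an octad. The vectors that are constant on blocks form the maximal lattices $L=[1,1,1,21]$, $[1,7]\oplus[1,15]$ and $[1,1,1,5]\oplus[1,15]$. The last lies in the genus of $D_4\oplus A_2(5)$.

Let $F$ be the $\Orth(D)$-average of $\Theta_{L^\perp}/\Delta$. As $D$ is anisotropic, we only have to show that the values $Q<1$ on $(L^\perp)^\vee$ have the form $1-1/d$. This dual lattice is the projection of the Niemeier lattice. A block of size $a$ contributes $\frac14\big(\sum y_i^2-\frac1a(\sum y_i)^2\big)$, and we may shift the $y_i$ by an integer so that $|\sum y_i|\leq a/2$.

A codeword meets the block of size $21$ in $0$, $21$, or between $5$ and $16$ points. This gives only the values $0$ and $20/21$ below $1$. For the other partitions the contributions below $1$ are as follows.
$$
\begin{array}{c|c|c|c|c}
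\text{weight on the octad}&\text{weight off it}&a=15&a=7&a=5\\ \hline
0,8&0,8,16&0,\ 14/15&0,\ 6/7&0,\ 4/5\\
2,6&6,10&5/6,\ 9/10&\geq3/14&0\text{ or }\geq1/5\\
4&4,8,12&3/5,\ 11/15,\ 14/15&\geq3/7&1/5,\ 3/10\text{ or }\geq1/2
\end{array}
$$
The sums below $1$ are $1-1/d$ with $d$ as stated. The values $5/6$ and $9/10$ do occur for the third partition. Indeed, of the $16$ octads meeting the given one exactly in two chosen singletons, $6$ contain the fourth singleton and $10$ do not. The other nonzero values come from roots.

For uniqueness it suffices to determine $\rho$. For $[1,7]\oplus[1,15]$ this is Proposition \ref{Prop:Weyl}(1). The root system of $[1,1,1,21]$ is $C_3\oplus A_1(21)$, so $Q(z_0)\geq3/2$, and \eqref{eq:W} forces $x_2=0$. For $D_4\oplus A_2(5)$ we have $C=6x_1+6x_2$, so $\tau\leq1/2$ in \eqref{eq:A25}. The component $F_4$ contributes at least $7/36$, so \eqref{eq:W} gives $\tau\geq1/2$.
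\end{proof}

This completes the proof of Theorem \ref{th:construction}.

\section{The proof of Theorem \ref{th:main}}\label{Sec:proof}
Throughout, $c$ is a positive vector. Letters (a)--(h) refer to Lemma \ref{Lem:test}. We write $f$ for the squarefree part of $\det L$, which is odd, and $\latt{a,b,\dots}$ for the rational space with $Q=aX^2+bY^2+\cdots$.

\subsection{Binary lattices}
\begin{proposition}\label{Prop:binary}
Let $L$ be binary, with $D_2$ zero or anisotropic, and suppose that $2U\oplus L$ has a positive vector. Then $L$ lies in the genus of $A_2(7)$, of $A_2(14)$, or of a binary lattice in Theorem \ref{th:main}.
\end{proposition}

\begin{proof}
Write $L=L_0(m)$, with $L_0$ of discriminant $-f$ and $m$ squarefree and prime to $f$. If $f>3$ and $C>0$, then $L=[a,b]$ with $a<b$.

\smallskip
(I) \textit{$f=3$ and $m\notin\{1,2,5,7,10,14\}$.}
For $m=13$, the dual at $13$ of the first relation in \eqref{eq:rel} reads $13x=2x_1+15x_3\geq60(x+y)$. So $c=0$.

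For other odd $m$, (a) gives $2g(\alpha/2)-C/2=c_1$. By (c), $4g(z)-C/4=c_1$ for $z=\alpha/4$ or $z=\omega/4$. With \eqref{eq:G2} this yields $m(x+9y)=9(x+y)$ or $(m-3)(x+y)=0$. Hence $x=y=c_1=0$.

For even $m$, (d) gives $g(\alpha/2)=x_2+C/2$. By (e) and (f), the values of $g$ at $\alpha/4$ and $\omega/4$ are $x_2/2+C/8$ and $C/8$, in some order. By \eqref{eq:G2} their sum is $2g(\alpha/2)$. Hence $x_2=C=0$, and again $c=0$.

\smallskip
(II) \textit{$f>3$ and $m$ even.}
The three nonzero classes of $L/2L$ have $Q\equiv2\pmod4$, and each contains vectors with $Q\equiv2\pmod8$.

Suppose that $L$ does not represent $2$. By (d), $g$ is constant on $\frac12L\setminus L$, so $C=0$ by \eqref{eq:ab}, and $x_2=c_1>0$. The roots in (e) are then not visible, so all three classes have minimum $6$ or $10$. This leaves $[10,14]$ and $[6,34]$. In the latter, $(\beta;3,11)$ is visible by (g), which gives the contradiction $c_1=3c_1$.

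Otherwise $L=[2,2f]$. Applying (d) to $v=(\alpha+\beta)/2$ gives $T=C$, hence $c_1=(f+1)C/8$ and $C>0$. The roots in (e) are not visible, so $Q(v)=(f+1)/2\leq10$ and $f\in\{11,19\}$. For $f=19$ we have $\cR=\{1,2,38\}$. Since $g\geq C$, the visible roots have height $1$ and type $1$ or $2$. Their balls miss the point $3\beta/8$, contrary to the covering property.

\smallskip
(III) \textit{$f>3$ and $m$ odd.}
Suppose first that $C=0$. Then $L$ does not represent $1$. By (a), every class of $L/2L$ with odd $Q$ has minimum $3$. Three such classes would give $A_2(3)$, which has level $9$. So two nonzero classes are even. If both have minimum $2$, then $L=[3,5]$. Otherwise (b) gives a lattice $L'$ in the genus with $C(L')=2c_1>0$.

We may therefore assume $C>0$ and $L=[a,b]$. The root of height $2$ with centre $\alpha/2$ is not visible, by \eqref{eq:ab}. So $a\in\{1,3\}$ by (a).

If $a=1$, then $C=2c_1$, and \eqref{eq:W} gives $b\leq23$. For $b=19$, applying (a) at $z_0$ gives $c_1=2T-C/2=0$, a contradiction.

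Let $a=3$ and $b\equiv5\pmod8$, $b>5$. By (b), a $2$-neighbour $L'$ of $L$ has $C(L')=2T$. If $T=0$, Proposition \ref{Prop:Weyl}(2) gives $a+b=24$, so $b=21$. If $T>0$, the preceding arguments apply to $L'$ and show $L'\cong L$. Then $\QQ(\sqrt{-f})$ contains a non-integral element $\xi$ of norm $1$ with $2\xi$ integral. This forces $f\in\{7,15\}$, and again $b=21$.

Let $a=3$ and $b\equiv1\pmod8$, so $b\geq17$. Applying (a) at $z_0$ gives
$$c_1=(b-9)C/8,\qquad T=(b-5)C/16.$$
Since $g\geq T$, visible roots of type $1$ have height at most $2$. Those of type $3$ have height $1$ and exist only if $b=17$. There are none of type $b$.

If $b=17$, then $\cR=\{1,3,17\}$ and the balls miss $\beta/3$, a contradiction. If $b>17$, apply (c) to whichever of $(\alpha+\beta)/2$ and $(3\alpha+\beta)/2$ has $Q\equiv1\pmod4$. This gives $(b+3)/4\in\{9,13\}$, so $b=33$ and $x_1=6x_3$. The dual relation at $3$ is $x_3=2x_1$, a contradiction.
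\end{proof}

\subsection{Maximal lattices of rank 4}\label{Sec:four}
Here and in \S\ref{Sec:higher} we use three facts.
\begin{itemize}
\item The maximal even lattices in $W=L\otimes\QQ$ form one genus, and every even lattice in $W$ lies in one of them. The space $W$ represents all positive definite spaces of dimension at most $\dim W-3$.
\item If $L$ has a root of type $1$, then $C\geq2c_1$, and $C>0$ because $\rho\neq0$.
\item If $C>0$, then $L$ is glued from its components along their fundamental groups. In particular, components $G_2$, $F_4$, $E_8$ span orthogonal summands. A component $A_2$ must be glued to another component, since a summand $A_2(a)$ has root system $G_2$.
\end{itemize}

We first list the possible maximal $L$ of rank $4$ with a root of type $1$. The root system is not $A_3\oplus A_1$, since the diagram automorphism of $A_3$ would give a further reflection of $L$. If it is $A_4$, then $L=A_4$. If it is $A_2\oplus A_2(b)$, then $b\equiv2\pmod3$, and $b\leq11$ by \eqref{eq:W}. This gives $T_4$ and the genus of $2[1,11]$.

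Otherwise there are four orthogonal roots, of types $1=a_1,a_2,a_3,a_4$. They are glued by a binary code without words of weight one. For odd $N$ this code is self-dual, so $L$ is a sum of two binary lattices. For even $N$ we have $|D_2|=4$, and $L$ is either such a sum or one of
$$
[1,a,b,d]\quad(a\equiv b\equiv d\equiv1\bmod4),\qquad[1,b,2a,2d]\quad(b\equiv1\bmod4,\ a+d\equiv2\bmod8).
$$
The congruences express that $L$ is even of squarefree level with $D_2$ anisotropic. Note that $[1,b,2,2]\cong[1,1,1,b]$. Maximality and \eqref{eq:W} leave
$$
[1,1,1,b]\ \ (b=1,5,13,17,21),\qquad[1,1,5,13],\quad[1,1,5,17],\quad[1,1,6,14].
$$

Now let $L=L_1\oplus L_2$, where $L_1$ is $A_2$ or $[1,b]$. Proposition \ref{Prop:binary} and \eqref{eq:rel} apply to both summands. If $L_1=A_2$, then $C=3x_1+3x_3$, and maximality leaves only $L_2=A_2$. (For $A_2(10)$, the inequality $x_2\geq0$ forces $y=x_3=0$ and then $c=0$.) If $L_1=[1,b]$, then $C=2x_1$, and $A_2(5)$ or $A_2(10)$ would contribute more than $1$ to \eqref{eq:W}. There remain
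$$
[1,b]\oplus A_2(2),\ \ [1,b]\oplus[1,7]\ \ (b=7,11,15),\qquad[1,b]\oplus[3,5]\ \ (b=7,11),\qquad2[1,11].
$$

Every class with a root of type $1$ in a reflective genus must be among these candidates. This excludes those not listed in Theorem \ref{th:main}, as follows.
\begin{itemize}
\item For $[1,7]\oplus[1,11]$ and $[1,b]\oplus[3,5]$, the space $W$ contains $\latt{1,3}=A_2\otimes\QQ$. No candidate of the same determinant contains $A_2$.
\item Put $t=1$ for $[1,11]\oplus A_2(2)$. Put $t=6$ for $[1,1,1,b]$ and $t=2$ for $[1,1,5,b]$, where $b=13,17$. Then $W\supset\latt{1,t}$, because $-tf$ is a non-square in $\QQ_p$ for all $p\mid2f$. But in $L$ no vector with $Q=t$ is orthogonal to a root of type $1$, and $L$ is the only candidate of its determinant.
\item The lattices $[1,7]\oplus A_2(2)$ and $[1,1,6,14]$ lie in one genus. They give $2x_1=3x_2+3x_6$ and $x_6=x_1+x_2$, so $C=0$.
\end{itemize}

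\subsection{Maximal lattices of higher rank}\label{Sec:higher}
Let $l$ be the rank of $L$. For $l=6,8,10$ we may choose $L$ to contain $A_3$, $D_5$, $E_7$ respectively. Let $X$ be the component containing this root system.

\smallskip
(I) \textit{Odd level.} Here $X$ is simply laced, and the $2$-part of its discriminant form must be cancelled by the other components.

Let $l=6$. The cancellation rules out $X=A_3,D_4,D_5,D_6$. So $L$ is $E_6$, $A_6$, $A_4\oplus L_1$, or an overlattice of $A_5\oplus A_1(a)$ with $a\equiv1\pmod4$.

In the third case $C=5c_1$, so $L_1$ is $A_2$ or $[3,5]$. The space of $A_4\oplus[3,5]$ is $\latt{2,2,2,10,2,30}$. It contains $D_4$, so its genus has a class that we have just excluded. In the fourth case \eqref{eq:W} gives $a=5$ or $13$. For $a=13$, let $\alpha$ span $A_1(13)$. The class $\alpha+3L$ has minimum $10$, so (g) gives the contradiction $c_1=3g(\alpha/3)-C/3=6c_1$.

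Let $l=8$. Apart from $E_8$, the possibilities are as follows.
\begin{itemize}
\item $D_5\oplus A_3$, whose Coxeter numbers differ.
\item $D_6\oplus A_1(a)\oplus A_1(b)$ with $a\equiv b\equiv1\pmod4$ and $a,b>1$. Then \eqref{eq:W} gives $a=b=5$, which is not maximal.
\item $E_6$ glued to $A_2(a)$, with $a\equiv1\pmod3$ and $a>1$. Then \eqref{eq:W} gives $a=7$, which is not maximal.
\item $L=E_6\oplus L_1$ with $L_1=A_2$, $[3,5]$ or $A_2(5)$. The first two are not maximal, and the third violates \eqref{eq:W} by \eqref{eq:A25}.
\item $E_7\oplus A_1(a)$ with $a\equiv1\pmod4$ and $a>1$. Then \eqref{eq:W} gives $L=T_8$.
\end{itemize}

Let $l=10$. As in rank $4$, a component $E_7$ is glued to a single $A_1$ and spans a summand with it. So $L=E_8\oplus L_1$ or $T_8\oplus L_1$. Now \eqref{eq:rel} and \eqref{eq:W} leave $E_8\oplus A_2$, $E_8\oplus[3,5]$ and $T_8\oplus A_2$. The last two lie in one genus and give $x_5=15x_1=9x_1$, which is impossible.

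Let $l\geq12$. We may take $L=E_8\oplus L_1$. Then $C=30c_1>0$ for every class in the genus of $L_1$. By induction and the cases above, $L_1$ has level $1$ or $3$, and \cite{Wan22} applies.

\smallskip
(II) \textit{Even level.} By \cite[Theorem 1.10.1]{Nik80} we may take $L=D_4\oplus L_1$ with $L_1$ of odd level, unless $l=6$ and some odd prime $p$ with $n_p=2$ splits in $\QQ(\sqrt{-f})$.

In the exceptional case $W$ does not contain $D_4$, and $fp^2\geq99$. If $X=A_6$, then $\det L=7$. If $X=A_5$, then $\det L\leq12a$ with $a\leq14$ by \eqref{eq:W}. If $X=A_4$, then $L=A_4\oplus A_2(2)$ by Proposition \ref{Prop:binary}. All three contradict $4fp^2\mid\det L$.

So $X$ is $A_3$ or $B_3$, and the other components contribute at most $5/4-5/32$ to \eqref{eq:W}. There is no component $G_2$, since its complement would be a reflective lattice of rank $4$ with component $X$, which \S\ref{Sec:four} excludes. A second component of rank $3$ would make $\det L$ a power of $2$. So the other components contain orthogonal roots of types $a,b,d$ with $a+b+d\leq17$. But $2abd/f$ is a square, so $2fp^2$ divides $abd$. This gives $abd\geq198>(17/3)^3$, a contradiction.

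Now let $L=D_4\oplus L_1$. Then $L_1$ is reflective, and all its classes have $C=6x_1+6x_2>0$. There are no reflective lattices with $n=24$ or $n>26$ \cite[Theorem 1.2]{Wan23}. Apart from the entries of Theorem \ref{th:main}, this leaves the following.
\begin{itemize}
\item $L_1=[3,5]$. Since $\latt{3,5}\cong\latt{2,30}$, some class contains $D_5$. It has a component $A_1(30)$, contrary to \eqref{eq:W}.
\item $L_1=A_6$ or $T_6$. Some class contains $E_7$. None contains $E_8$, since $2$ splits in $\QQ(\sqrt{-f})$. So $C=18x_1$ for this class. For $A_6$ we have $x_2=x_1/6$, and there is a component of rank at most $3$ with types $1,2$ only. It gives $C\leq4x_1+4x_2$. For $T_6$ we have $\cR=\{1,2,5,6\}$, so there is a component $A_1(5)$. It gives $C=2x_5=6x_1$.
\item $L_1=T_8$. Here $x_2=2x_1$, while the class $E_8\oplus[1,1,1,5]$ gives $x_2=7x_1$.
\item $L_1=E_8\oplus2A_2$. The class $E_8\oplus E_6\oplus A_2(2)$ gives $30x_1=12x_1$.
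\end{itemize}
Each case is contradictory. This proves Theorem \ref{th:main} for $\Sigma=\emptyset$.

\subsection{Non-maximal lattices}
Let $c\in\cA(L,\Sigma)$ be positive. The table in Theorem \ref{th:main} is stable under duality, so we may dualize freely. Choose $d$ with $c_d>0$ and dualize at the primes of $\Sigma$ dividing $d$. The restriction of $c$ to $L$ is then nonzero.

Call a prime $p\nmid\det L$ \textit{split} if $p\nmid\det L^{(p)}$. Equivalently, $(-1)^\kappa f$ is a square in $\QQ_p$. Dualizing at a non-split prime $p\nmid\det L$ keeps the restriction nonzero, because an anisotropic plane over $\mathbb F_p$ represents every nonzero value.

So we may assume that $c$ restricts non-trivially to $L$, and that each $p\in\Sigma$ is split or divides $\det L$. Then $L$ is in the table, and $(L,\Sigma')$ is reflective for every $\Sigma'\subset\Sigma$. It remains to exclude the minimal sets $\Sigma$ not in the table. We omit those ruled out by Lemma \ref{Lem:rules}(4), and the pair $(T_8,\{5\})$, which is ruled out in \cite{Wan22}. Below, $c'$ denotes the dual vector at the prime under discussion.

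\smallskip
(I) $n=4$. For split $p$, the pair $(L,\{p\})$ has a model $2U\oplus L'$. If $p$ is odd, Proposition \ref{Prop:binary} allows only $p=7$ with $L=A_2$ or $A_2(2)$.

For $p=2$ we must exclude $L'=[2,46]$ and $[6,42]$. For the first, \eqref{eq:W} gives $x_1\geq4x_2$, and dually $x_2\geq2x_1$. For the second, (d) gives $x_2=x_1+x_6$, and dually $x_1=2x_2+x_3$. In both cases $c=0$. The other minimal cases are these.
\begin{itemize}
\item $([10,14],\{p\})$ with $p=2,5,7$. Here $c_1,c_2,c_7>0$, since $L$ has no roots of these types. So $c'$ restricts non-trivially to $L^{(p)}$. But this is $[5,7]$ or $[2,70]$, which are not reflective.
\item $(A_2,\{3,7\})$. The relations \eqref{eq:rel} for $A_2(7)$ and their duals at $3$ give $2y=5x$ and $2x=5y$.
\item $(A_2(2),\{3,7\})$. From $A_2(14)$ we get $3y\geq4x$, and dually $3x\geq4y$.
\item $(A_2(2),\{2,7\})$. We have $x_2=3y-4x$, while the dual at $2$ gives $x_2=6y-x$.
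\item $(A_2(10),\{2,3\})$. As in \S\ref{Sec:construction}, duality at $3$ gives $x+y=0$, and duality at $2$ gives $x_1=9y-x$.
\item $([3,21],\{3,7\})$ and $([2,22],\{2,11\})$. By the relations in \S\ref{Sec:construction}, all four entries of a nonzero vector have the same sign. The same holds for the dual pairs $([1,7],\{3,7\})$ and $([1,11],\{2,11\})$. But these also arise by changing both signs $\epsilon_p$, which contradicts Lemma \ref{Lem:rules}(3).
\end{itemize}
In the four middle cases we obtain $x=y=x_1=0$, so $c$ vanishes on $L$.

\smallskip
(II) $n=6$ and $f=1$. Let $\det L=m^2$ and $p\nmid m$. Then $(L,\{p\})$ has a model $2U\oplus L'$ in which $L'$ has a root of type $1$.

If $mp$ is odd, the analysis of root systems in \S\ref{Sec:four} shows that $L'$ is a sum of two binary lattices. By Proposition \ref{Prop:binary}, \eqref{eq:rel} and \eqref{eq:W}, either the pair is $(T_4,\{3\})$ or $L'=A_2\oplus A_2(7)$. In the latter case $x_1+x_3=x+y=x_3$. So $x_1=0$, dually $x=0$, and then $y=0$. Four cases remain.
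\begin{itemize}
\item $(D_4,\{7\})$. The overlattice of index $3$ of $A_2\oplus A_2(14)$ violates \eqref{eq:W}.
\item $(T_4,\{2,3\})$. The model $[1,15]\oplus[2,30]$ violates \eqref{eq:W}.
\item $(2[1,11],\{2\})$. The model $[1,1,11,11]$ has root system $B_2\oplus B_2(11)$. Then \eqref{eq:W} gives $x_2=0$, and dually $x_1=0$.
\item $(D_4,\{2,5\})$. Changing both signs gives $(T_4,\{2,5\})$, for which all $x_d$ are equal. By Lemma \ref{Lem:rules}(3), $c$ cannot be positive.
\end{itemize}

\smallskip
(III) $n=6$ and $f>1$. Let $L=A_2(2)\oplus[1,15]$ and $p\in\{2,3,5\}$. By \S\ref{Sec:construction},
$$x_2=x_{10}>0,\qquad x_{15}=\tfrac32(x_3+2x_6)>0.$$
For $p=2$, the lattice $L^{(2)}$ has determinant $45$ and is not reflective, so $x_2=0$. For $p=3$, the relation $x_5=x_1+2x_2$ on $L^{(3)}=[1,1,1,5]$ gives $x_{15}=x_3+2x_6$. For $p=5$, duality gives $x_{10}=5x_2$. All three are contradictions.

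Next let $L=[1,1,1,21]$ or $[1,7]\oplus[1,15]$, and $p\in\{2,3,5,7\}$. We use Lemma \ref{Lem:Golay}. If $p\mid f$, then $c'$ restricts non-trivially to $L^{(p)}$, which must therefore be in the genus of $L$. For $f=105$ and $p=7$ this fails at the prime $5$. In the other cases $c'_{21/p}>0$, respectively $c'_{15/p}>0$, contradicts the known support.

If $p\nmid f$, then $c'_1=c_p=0$. For $f=21$ and $p=2$ this is Lemma \ref{Lem:Golay}. Otherwise $L^{(p)}$ differs from $L$ at the prime $3$, so it is not reflective. The dual pair has a model $2U\oplus L'$ with all $n_\ell\leq2$. Roots of type $21p$, respectively $15p$, exist in $L'$ locally, and hence in some class of its genus. They span a component $A_1$, which violates \eqref{eq:W}.

\smallskip
(IV) $n=8$. Duality at any of $2,3,5$ interchanges $A_4\oplus A_2$ and $T_6$. So it suffices to show that $(A_4\oplus A_2,\{p\})$ has no positive vector for these $p$. Restriction gives $3x_1+3x_3=5x_1$.
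\begin{itemize}
\item For $p=2$, the model $A_2\oplus[1,1,2,10]$ has root system $G_2\oplus B_3\oplus A_1(10)$. So $5x_1=4x_1+2x_2=2x_{10}$, while duality gives $x_{10}=3x_2$. Hence $c=0$.
\item For $p=3$, removing $A_2$ leaves $(A_4,\{3\})$, which has the same types. Its dual restricts injectively to the non-reflective maximal lattice of determinant $45$.
\item For $p=5$, the model $A_2\oplus A_4^\vee(5)$ gives $x_5=5x_1$ after normalization. Duality gives $25x_1=3x_5$. Hence $c=0$.
\end{itemize}

Let $L=D_4\oplus A_2(5)$, and use Lemma \ref{Lem:Golay}. For $p=2$ we have $c'_3>0$, but $L^{(2)}$ has determinant $75$ and is not reflective. For $p=3$, the inequality $c'_2>0$ contradicts the support. For $p=5$, the relation $x_3=x_1+2x_2$ on $D_4\oplus A_2$ gives $x_{15}=x_5+2x_{10}>x_5$.

\smallskip
(V) $n\geq10$. Only three cases remain, all with $\Sigma=\{2\}$.
\begin{itemize}
\item $L=D_4\oplus2A_2$. The dual of $x_3=x_1+2x_2$ is $x_6=x_2+8x_1$. The class $E_6\oplus A_2(2)$ gives $x_2+x_6=4x_1$. Hence $c=0$.
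\item $L=E_8\oplus2A_2$. Comparing with the model $D_8\oplus2A_2$ gives $30x_1=14x_1+2x_2$, that is, $x_2=8x_1$. Dually $x_2=2x_1$. Hence $c$ vanishes on $L$.
\item $L=E_8\oplus D_4\oplus A_2$. Here $x_2=4x_1>0$, but $L^{(2)}=E_8\oplus E_6$ is not reflective.
\end{itemize}

Together with Theorem \ref{th:construction} and Lemma \ref{Lem:criterion}, this proves the classification. The last column of the table counts the choices of $j_p$ in \eqref{eq:pair} with $n_p\leq\kappa$. Each such genus has one class \cite{Nik80}. \qed

\begin{remark}\label{rem:open}
For signature $(4,2)$ and Witt index one, the Lorentzian lattice $K$ is anisotropic, and the method of \S\ref{Sec:Weyl} has no cusp to start from. Reflective lattices of this kind exist. For example, $\II_{4,2}(2_{\II}^{-2}7^{-1})$ has $s=0$. Their classification is left open.
\end{remark}

\section{Applications}\label{Sec:applications}
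The first consequence can be read off from the table.

\begin{corollary}
The levels of the reflective lattices in Theorem \ref{th:main} are exactly
$$1,\ 2,\ 3,\ 5,\ 6,\ 7,\ 10,\ 11,\ 14,\ 15,\ 21,\ 22,\ 23,\ 30,\ 42,\ 70,\ 105.$$
Composite level occurs if and only if $n\in\{4,6,8,10,12,16\}$.
\end{corollary}

The classification also restricts lattices whose level is not squarefree.

\begin{corollary}
Let $M$ be a reflective lattice of signature $(n,2)$, $n\geq5$, whose level is not divisible by $4$. Then $M\otimes\QQ$ is similar to $2U\oplus L$ over $\QQ$ for one of the $40$ lattices $L$ in Theorem \ref{th:main}. A suitable similarity embeds $\Orth(M)$ in the orthogonal group of one of the $169$ lattices.
\end{corollary}

\begin{proof}
If $p^2$ divides the level, then $p$ is odd, and $M+(p^{-1}M\cap pM^\vee)$ is a proper even overlattice preserved by $\Orth(M)$. Repeating this step and taking partial duals, we reach a lattice $M'$ as in Theorem \ref{th:main} with $\Orth(M)\subset\Orth(M')$. A reflective form for $M$ is also reflective for $M'$.
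\end{proof}

\end{document}
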